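\documentclass[aps,prl,twocolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Solvable microscopic theory of the $\mu(I)$ rheology for frictional grains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Friction and dilatancy laws are derived for rigid, rotating spheres with Coulomb friction on a mean-field contact network, with collisions represented by a drag. The many-contact problem is solved exactly in the large-system limit and gives one friction law for frictionless and frictional grains. We prove that both laws are linear in the inertial number near arrest, for every nonzero microscopic friction $\mu_s$. Without friction, the observed exponent $0.4$ appears as a crossover between $1/2$ and $1/3$. The critical stress ratio is predicted from its frictionless value alone, to within about $0.02$ of published simulations for $0.1\le\mu_s\le1$. The solution holds for the instantaneous Coulomb law under an explicit stability condition, and for all $\mu_s$ if the sliding threshold follows the load with an arbitrarily short delay.
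\end{abstract}
\maketitle

Steady dense granular flows are commonly summarized by two empirical functions of the inertial number $I=\dot\gamma d\sqrt{\rho_p/P}$, built from the shear rate $\dot\gamma$, the grain diameter $d$, the grain density $\rho_p$ and the pressure $P$. They are the stress ratio $\mu(I)$ and the volume fraction $\phi(I)$~\cite{daCruz,Jop}. Near arrest, one writes $\mu-\mu_c\sim I^\gamma$ and $\phi_c-\phi\sim I^\alpha$, while the velocity fluctuations obey $\delta v/(\dot\gamma d)\sim I^{-\beta}$. The microscopic friction coefficient $\mu_s$ changes these laws qualitatively. Frictionless spheres have $\mu_c\simeq0.1$ and $\gamma\simeq0.4$~\cite{Peyneau}, whereas ordinary grains have $\mu_c\simeq0.4$ and $\gamma\simeq1$.

Existing theories mainly explain the first case. Dumont \textit{et al.}~\cite{Dumont} obtained $0.38\le\gamma\le0.5$ from fractal clusters and a hard-sphere equation of state. They also found that frictional data join the frictionless curve at large $I$, but left the frictional law open. DeGiuli \textit{et al.}~\cite{DeGiuli15} predicted $\gamma\simeq0.35$ and $\beta=1/2$ without friction. With friction, an energy balance places a crossover at $I\sim\mu_s^2$ and relates the exponents to one that must be measured~\cite{DeGiuli16}. The mode-coupling derivation of $\mu(I)$ concerns smooth grains~\cite{Coquand}, and the cavity treatment of Coulomb contacts in Ref.~\cite{Bo} concerns static packings.

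In this Letter, we solve a model in which each contact opens, slides or sticks according to the Coulomb law, and forces and torques are balanced. No exponent of the flow laws, cluster geometry or equation of state is assumed. We obtain the frictional law, the frictionless law, the crossover between them and the function $\mu_c(\mu_s)$. The results are exact for the model, whose physical approximations are stated first. Proofs are given in the Supplementary Information (SI).

Consider $N$ rigid spheres. Their fluctuating velocities and spins form two vectors $v$ and $\omega$ with $n=3N$ components each. There are $an$ pairs close enough to touch. We assume that $a$ is a smooth function of $\phi$ with positive slope. In units of $\dot\gamma d$, the relative surface velocities of these pairs are
\begin{equation}
u=e+Gv+G'\omega ,\label{kin}
\end{equation}
where $e$ comes from the mean shear. Each pair has one normal component $u_n$ and two tangential components $u_t$. The normal rows of $G'$ vanish, since spins do not change gaps. The contact forces $f$ obey
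\begin{equation}
\begin{gathered}
u_n\ge0,\quad f_n\ge0,\quad u_nf_n=0,\quad |f_t|\le\mu_sf_n,\\
f_t=-\mu_sf_n\,u_t/|u_t|\quad\text{if }u_t\ne0 .
\end{gathered}\label{law}
\end{equation}
We also consider a delayed law, in the spirit of the regularizations used for frictional interfaces~\cite{Ranjith}. Time is then divided into steps on a fixed network, and the threshold $\mu_sf_n$ of each contact is evaluated at the previous step. The duration of a step plays no role.

The first approximation concerns geometry. As in the perceptron model of jamming~\cite{Franz}, we replace the entries of $G$ and of the tangential rows of $G'$ by independent centered Gaussian variables of variance $1/n$. The components of $e$ are likewise independent Gaussians, of variance $s^2=1/15$. This is the variance of the normal velocity $n_xn_z$ for an isotropic contact direction. We neglect its difference from the tangential value $1/20$. The excess of contacts along the compression axis is described by a fixed mean $\overline{e_n}=-\mu_0/3\le0$, with $\overline{e_t}=0$. Bars denote averages over pairs. The parameter $\mu_0$ will turn out to be the critical stress ratio of frictionless grains.

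The second approximation concerns inertia. Velocity fluctuations lose memory over a time $\tau\sim d\sqrt{\rho_p/P}$, both without friction and in the sliding regime~\cite{DeGiuli15,DeGiuli16}. We represent the corresponding collisional losses by a drag, as in hard-particle models of suspensions~\cite{Lerner}. The drag acts on translations only, because normal impacts exert no torque. Force and torque balance read
\begin{equation}
G^{\sf T}f=\zeta v,\qquad G'^{\sf T}f=0 .\label{bal}
\end{equation}
Let $q=|v|^2/n=2\,\delta v^2/(\dot\gamma d)^2$, with $\delta v$ measured per component. In a volume $\Omega$, the pressure is $d\sum f_n/(3\Omega)$ and the injected power is $\mu P\Omega\dot\gamma=-\dot\gamma d\sum e\cdot f$. Equating the drag power $\dot\gamma d\,\zeta nq$ with $3\phi\rho_p\Omega\,\delta v^2/\tau$ gives
\begin{equation}
\mu=-\frac{3\,\overline{e\cdot f}}{\overline{f_n}},\qquad
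\lambda I=\frac{3\zeta}{a\overline{f_n}} .\label{obs}
\end{equation}
Here $\lambda=3\phi d\sqrt{\rho_p/P}/(2\tau)$ is taken to be a constant. It only sets the scale of $I$.

Let us now solve Eqs.~(\ref{kin})--(\ref{bal}). Each pair behaves as a single contact driven by a Gaussian velocity $h$, with $u_n=h_n+f_n$ and $u_t=h_t+f_t/w$. The force unit is chosen so that the normal mobility is one. Rotation raises the tangential mobility to $1/w>1$. Equation~(\ref{law}) is then solved by
\begin{equation}
f_n=\max(-h_n,0),\qquad f_t=-\Pi_{\mu_sf_n}(wh_t),\label{local}
\end{equation}
where $\Pi_\varrho$ is the projection onto the disk of radius $\varrho$. The variances of $h_n$ and of each component of $h_t$ are $\sigma^2=s^2+q$ and $\sigma_t^2=\sigma^2+r$, with $r=|\omega|^2/n$. We define
\[
y=\frac s\sigma,\qquad \epsilon=\frac{\mu_0y}{3s},\qquad
k=\frac{\mu_s\sigma}{w\sigma_t}.
\]
Small $y$ means large velocity fluctuations.

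The fraction $p$ of closed pairs is the standard normal distribution function at $\epsilon$. On these pairs, $\xi=f_n/\sigma>0$ has density proportional to $\exp(-\xi^2/2+\epsilon\xi)$. Independently, $R=|h_t|/\sigma_t$ has density $R\exp(-R^2/2)$. A contact slides when $R>k\xi$. With brackets denoting averages over $\xi$ and $R$, we set $\xi_j=\langle\xi^j\rangle$ and
\begin{equation}
\begin{gathered}
Q=\langle\min(R,k\xi)^2\rangle,\quad D=\langle R\min(R,k\xi)\rangle,\\
A=(1-w)D,\quad B=1+wD,\quad T=\mu_s^2Q/k^2 .
\end{gathered}\label{defs}
\end{equation}
The self-consistency conditions, proved in the SI, are
\begin{equation}
\begin{gathered}
apB=1-\zeta,\qquad apA=1,\\
q=a\overline{|f|^2},\qquad r=a(1/w-1)^2\,\overline{|f_t|^2}.
\end{gathered}\label{sc}
\end{equation}
The sum of the first two is a Maxwell count. Each contact removes $1+D$ of the $2n$ degrees of freedom, and $\zeta n$ remain. The coordination number is $Z=6ap=6/A$.

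\textit{For every solution of Eqs.~(\ref{sc}) with $\zeta\ge0$, there are forces and velocities with these statistics that obey the contact law exactly, and Eqs.~(\ref{kin}) and (\ref{bal}) with arbitrarily small mean-square error, with probability tending to one as $N\to\infty$.} For the delayed law, this holds for every $\mu_s$. For the instantaneous law, it holds under the stability condition~(\ref{AT}) of the SI. That condition is met down to arrest for weak friction, approximately $\mu_s<0.07$.

Equation~(\ref{local}) gives $\overline{f_n^2}=p\sigma^2\xi_2$ and $\overline{|f_t|^2}=pw^2\sigma_t^2Q=p\sigma^2T$. Thus Eqs.~(\ref{sc}) reduce to two equations for $w$ and $k$ at given $y$:
\begin{align}
k^2w^2&=\mu_s^2\,[1-(1-w)Q/D],\label{eqw}\\
(1-y^2)A&=\xi_2+T .\label{eqk}
\end{align}
Gaussian integration by parts gives $\overline{e\cdot f}=-\mu_0\overline{f_n}/3-s^2pB$. With $\Delta=A-B$, Eq.~(\ref{obs}) becomes
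\begin{equation}
\mu=\mu_0+\frac{3sBy}{\xi_1},\quad
\lambda I=\frac{3y\Delta}{s\xi_1},\quad a=\frac1{pA}.\label{param}
\end{equation}
These are the friction and dilatancy laws, parametrized by $y$. For frictionless grains, one sets $B=1$ and $T=0$, and Eq.~(\ref{eqk}) defines $A$.

The friction law has a simpler form. Let $\Gamma=wD-T$, which is positive for $\mu_s>0$ (see SI) and zero without friction. Since $\xi_2=1+\epsilon\xi_1$, Eq.~(\ref{eqk}) is equivalent to
\begin{equation}
(1-y^2)\Delta=By^2+\epsilon\xi_1-\Gamma .\label{power}
\end{equation}
Multiplication by $3s/(y\xi_1)$ gives $\mu=\lambda Iq+3s\Gamma/(y\xi_1)$. This is the power balance, with a collisional term and a sliding term. Expressing $1/y$ through $\mu-\mu_0$, we obtain our central result:
\begin{equation}
\boxed{(\mu-\mu_0)\,[\mu(\mu-\mu_0)-K]=c\,I}\label{cubic}
\end{equation}
where $K=9s^2B\Gamma/\xi_1^2$ and $c=9\lambda s^4B^2(1-y^2)/\xi_1^2$. These coefficients depend on $y$ in general. When $\mu_s$ and $I$ tend to zero, in any ratio, they reduce to constants (see SI):
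\begin{equation}
K\simeq0.41\,\mu_s,\qquad c\simeq\pi\lambda/50 .\label{const}
\end{equation}

Consider first frictionless grains, with $\mu_0>0$. Arrest occurs at $y\to0$, where $Z\to6$ and $2-a\propto y$. Equation~(\ref{cubic}) becomes
\begin{equation}
\mu(\mu-\mu_0)^2=cI .\label{smooth}
\end{equation}
Hence $\mu_c=\mu_0$, and asymptotically $\alpha=\beta=\gamma=1/2$. At constant $c$, however, the local exponent is
\[
\frac{{\rm d}\ln(\mu-\mu_0)}{{\rm d}\ln I}=\frac{\mu}{3\mu-\mu_0}.
\]
It falls from $1/2$ toward $1/3$ and equals $0.40$ at $\mu=2\mu_0$, the value measured in Ref.~\cite{Dumont}. Equation~(\ref{smooth}) can also be tested directly. For 1372 beads and $\sqrt{\pi/6}\,I=3.2\times10^{-j}$ with $j=5,4,3,2$, Table~III of Ref.~\cite{Peyneau} lists $\mu=0.110$, $0.121$, $0.146$ and $0.212$. With the two constants $\mu_0=0.105$ and $c=0.055$, that is $\lambda\simeq0.9$, Eq.~(\ref{smooth}) gives $0.110$, $0.119$, $0.146$ and $0.212$.

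Friction changes the nature of arrest. The sliding term in the power balance grows as $1/y$, so the fluctuations can no longer diverge. We prove the following in the SI. \textit{For every $\mu_s>0$ and $\mu_0\ge0$, Eqs.~(\ref{eqw}) and (\ref{eqk}) have a single smooth branch of solutions. Arrest occurs at a unique $y_c>0$. There, $I$ and $\mu$ have strictly positive derivatives with respect to $y$, and $a$ has a strictly negative one.} Consequently,
\begin{equation}
\mu=\mu_c+b_\mu I+O(I^2),\quad \phi=\phi_c-b_\phi I+O(I^2),\label{linear}
\end{equation}
with $0<b_\mu,b_\phi<\infty$. The exponents $\gamma=\alpha=1$ are independent of $\mu_s$, so the frictionless limit is singular. Reference~\cite{Dumont} measured $\gamma=0.95\pm0.01$ and $\alpha=0.89\pm0.10$, with no dependence on $\mu_s$.

The same equations describe the crossover. For constant $K$ and $c$, Eq.~(\ref{cubic}) factorizes as
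\[
(\mu-\mu_0)(\mu-\mu_c)(\mu+\mu_c-\mu_0)=cI .
\]
The linear regime therefore ends at $I\sim\mu_c(\mu_c-\mu_0)^2/c$. For weak friction and $\mu_0>0$, this scales as $\mu_s^2$, which is the boundary found in Ref.~\cite{DeGiuli16}. Beyond it, the frictional curve approaches the frictionless one, as observed in Ref.~\cite{Dumont}. For any $\mu_s$, the two curves meet exactly at $Z=3$, where all contacts can roll freely.

The critical stress ratio follows from Eq.~(\ref{cubic}) at $I=0$:
\begin{equation}
\mu_c=\frac{\mu_0}2+\sqrt{\frac{\mu_0^2}4+K}.\label{muc}
\end{equation}
It does not depend on $\lambda$. For $\mu_0\simeq0.1$ one has $\epsilon<0.04$ at arrest, so $K$ may be evaluated at $\epsilon=0$, with a relative error $O(\epsilon)$. This gives the elementary formula~(\ref{closed}) of the SI. Table~\ref{tab} compares it with simulations of sheared spheres~\cite{Chialvo}. No frictional data enter the prediction. Replacing $s^2$ by the mean $1/18$ of the normal and tangential variances would lower the entries by up to $0.03$, which indicates the accuracy to be expected from the model.

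\begin{table}[h]
\caption{Critical stress ratio from Eqs.~(\ref{muc}) and (\ref{closed}). The only measured input is the frictionless value $\mu_0=0.105$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcccc}
$\mu_s$ & 0.1 & 0.3 & 0.5 & 1\\ \hline
$k$ & 1.37 & 1.70 & 2.05 & 2.97\\
$K$ & 0.036 & 0.084 & 0.109 & 0.123\\
$\mu_c$, theory & 0.25 & 0.35 & 0.39 & 0.41\\
$\mu_c$, Ref.~\cite{Chialvo} & 0.27 & 0.36 & 0.38 & 0.41
\end{tabular}
\end{ruledtabular}
\end{table}

For a thick layer of height $H$ on a plane inclined at an angle $\theta$, momentum balance imposes $\mu=\tan\theta$ at every height $z$, if normal-stress differences are neglected. Then $I$ and $\phi$ are uniform and $P=\phi\rho_pg(H-z)\cos\theta$. Integrating the shear rate gives the Bagnold profile
\[
U(z)-U(0)=\frac{2I}{3d}\sqrt{\phi g\cos\theta}\,\big[H^{3/2}-(H-z)^{3/2}\big].
\]
Its amplitude is now fixed by Eq.~(\ref{cubic}) for frictional grains as well. Since $q$ is uniform, $\delta v^2\propto H-z$, as found in Ref.~\cite{Dumont}.

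The model falls short in several respects. With friction, $\delta v/(\dot\gamma d)$ saturates at arrest, whereas simulations report continued growth~\cite{DeGiuli16,Dumont}. With the frictionless value of $\lambda$, the slope $b_\mu$ at $\mu_s=0.5$ lies between $0.3$ and $0.4$, against about $0.9$ for glass beads~\cite{Jop}. A quantitative description thus needs a friction-dependent $\lambda$. Holding the contact anisotropy fixed makes $\mu_c$ return to $\mu_0$ as $\mu_s\to\infty$, so the theory should not be used for $\mu_s\gg1$. Finally, a Gaussian network lacks the singular distribution of weak forces that sets the asymptotic frictionless exponents of Ref.~\cite{DeGiuli15}.

In summary, the Coulomb contact problem for sheared spheres can be solved on a random network. Its solution gives a single friction law containing the linear behavior of frictional grains, the apparent exponent $0.4$ of frictionless grains, and their merging at large $I$. It also predicts how the critical stress ratio depends on microscopic friction. Deriving $\mu_0$ and $\lambda$ from the evolution of the contact network remains open.

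\clearpage
\onecolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\begin{center}
\textbf{\large Supplementary Information}
\end{center}

\section{Contact forces}

We use the state-evolution theorem for approximate message passing~\cite{Bayati}, in the form that allows several matrices, coupled rows and matrix-valued iterates~\cite{Gerbelot}. It concerns independent matrices of fixed aspect ratios with independent $\mathcal N(0,1/n)$ entries, and initial vectors and side data independent of them. An iteration alternates Lipschitz updates with multiplications by the matrices and their transposes. From each product one subtracts the Onsager term. This is the previous input to the transposed matrix, multiplied by $1/n$ times the mean trace of the Jacobian of the update.

The theorem states that, for any fixed number of iterations, empirical averages of pseudo-Lipschitz functions of the corrected products converge in probability to Gaussian averages. The limiting variables are centered and independent between rows and between matrices. They are also independent of the initial and side data. Their covariances between iterations are the scalar products of the corresponding inputs, divided by $n$. Updates may depend on finitely many earlier iterates, carried as extra columns. The convergence argument below follows Bolthausen's idea~\cite{Bolthausen}.

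\textit{Construction.} Fix a solution of Eqs.~(\ref{sc}). Let $b=1/w-1$, and let $\Lambda={\rm diag}(1,1/w,1/w)$ on each pair. Draw $v^0$ and $\omega^0$ with independent centered Gaussian entries of variances $q$ and $r$, set $f^{-1}=0$, and iterate
\begin{equation}
\begin{aligned}
h^j&=e+Gv^j+G'\omega^j-\Lambda f^{j-1},& f^j&=f(h^j),\\
v^{j+1}&=G^{\sf T}f^j+(1-\zeta)v^j,& \omega^{j+1}&=b\,G'^{\sf T}f^j+\omega^j .
\end{aligned}\label{amp}
\end{equation}
Here $f(h)$ is the Lipschitz map~(\ref{local}). Gaussian integration by parts gives $\overline{\partial f_n/\partial h_n}=-p$ and $\overline{\nabla_{h_t}\!\cdot f_t}=-pwD$. The Onsager coefficients in the second line are therefore $apB=1-\zeta$ and $b\,apwD=apA=1$, as written. In the first line they are $1$ for $G$ and $b$ for $G'$, which add up to $\Lambda$. The theorem thus applies. By induction, the last two of Eqs.~(\ref{sc}) keep the variances equal to $q$ and $r$ at every iteration.

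The velocities $u^j=h^j+\Lambda f^j$ and forces $f^j$ obey Eq.~(\ref{law}) exactly. The residuals of Eq.~(\ref{kin}) and of the two Eqs.~(\ref{bal}) are, respectively,
\[
\Lambda(f^j-f^{j-1}),\qquad v^{j+1}-v^j,\qquad (\omega^{j+1}-\omega^j)/b .
\]
Since $f$ is Lipschitz, their limiting mean squares tend to zero as $j\to\infty$ provided that
\[
C_j=\lim_{n\to\infty}\frac1n\big(v^j\cdot v^{j+1},\ \omega^j\cdot\omega^{j+1}\big)\longrightarrow(q,r).
\]

\textit{Convergence.} State evolution gives $C_0=0$ and $C_{j+1}=\Psi(C_j)$, where
\[
\Psi(\tilde q,\tilde r)=a\,\big(\mathbb E[f(h)\cdot f(\tilde h)],\ b^2\,\mathbb E[f_t(h)\cdot f_t(\tilde h)]\big).
\]
The Gaussian vectors $h$ and $\tilde h$ have the same law. Their mutual covariance is $s^2+\tilde q$ in the normal direction and $s^2+\tilde q+\tilde r$ in each tangential direction. Expanding $f$ in Hermite polynomials shows that each component of $\Psi$ is a power series with nonnegative coefficients. Also $\Psi(q,r)=(q,r)$. Hence $C_j$ increases to a fixed point $C_\infty\le(q,r)$.

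Let $X=(q,r)-C_\infty\ge0$, and let $J$ be the Jacobian of $\Psi$ at $(q,r)$. Each component of $\Psi$ is convex along the direction $X$, so $X\le JX$. Since $J$ has nonnegative entries, $X=0$ whenever its spectral radius is below one.

The entries of $J$ are mean squares of derivatives of $f$. Let $\chi=\langle\mathbf 1_{R>k\xi}\rangle$ be the sliding fraction. The Jacobian of the projection in Eq.~(\ref{local}) has eigenvalues $(1,1)$ on a sticking contact and $(0,k\xi/R)$ on a sliding one. The mean of their sum is $D$. The mean of the sum of their squares, denoted $F$, is therefore strictly smaller than $D$. With $Y=\mu_s^2\chi+w^2F$,
\[
J=\frac1A\begin{pmatrix}1+Y&w^2F\\ b^2Y&b^2w^2F\end{pmatrix},
\qquad J_{22}=\frac{(1-w)F}{D}<1 .
\]
The spectral radius is below one exactly when $J_{11}+J_{12}J_{21}/(1-J_{22})<1$, that is, $Y<(A-1)(1-J_{22})$. Using $A-1=wD+\Delta$, this becomes
\begin{equation}
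\mu_s^2\chi<w(D-F)+\Delta\left[1-\frac{(1-w)F}{D}\right].\label{AT}
\end{equation}
This proves the statement for the instantaneous law. Condition~(\ref{AT}) is the analogue of the de Almeida--Thouless condition for spin glasses~\cite{dAT}. Without friction, the tangential rows are omitted and the condition is simply $\Delta>0$.

\textit{Delayed law.} At each of finitely many time steps, run Eqs.~(\ref{amp}) on the same network from fresh initial vectors. Take the thresholds from the final normal forces of the preceding run. At the first step, draw them independently with the law of $\mu_sf_n$.

A threshold depends only on normal rows and acts only on tangential rows. It thus contributes nothing to the trace of a Jacobian and creates no new Onsager term. In the Gaussian limit, all normal fields are independent of all tangential fields. The threshold is therefore independent of $h_t$ and has the same law as before. Hence the laws of $(e_n,f_n)$ and of $(e_t,f_t)$ are unchanged, and so are Eqs.~(\ref{sc}) and (\ref{param}).

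Within one run the thresholds are fixed, so the term $\mu_s^2\chi$ disappears from $J$. Condition~(\ref{AT}) then holds for all $\Delta\ge0$, because $F<D$. This proves the statement for every $\mu_s$. We do not claim that the many-contact solution is unique, or that individual forces become steady when Eq.~(\ref{AT}) fails.

\section{Kinetic arrest}

Fix $\mu_s>0$ and $\mu_0\ge0$, and let $S=D-Q$. Averaging over $R$ gives $Q=\langle\hat Q(k\xi)\rangle$ and $S=\langle\hat S(k\xi)\rangle$, with
\begin{equation}
\hat Q(\varrho)=2\big(1-{\rm e}^{-\varrho^2/2}\big),\qquad
\hat S(\varrho)=\varrho\int_\varrho^\infty{\rm e}^{-R^2/2}\,{\rm d}R .\label{hats}
\end{equation}
By Eq.~(\ref{defs}), $\hat Q+\hat S$ increases from $0$ to $2$. The ratios $\hat Q/\varrho^2$ and $\hat S/\varrho^2$ decrease. So does $2\hat S/\hat Q$, which is the product of the decreasing functions $\varrho/({\rm e}^{\varrho^2/2}-1)$ and $\int_0^\infty{\rm e}^{-\varrho x-x^2/2}{\rm d}x$.

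\textit{The branch of solutions.} Equation~(\ref{eqw}) reads $w^2=\mu_s^2(S+wQ)/(k^2D)$. It has a root $w\in(0,1)$ exactly when $k>\mu_s$, and this root is unique. Both coefficients on the right decrease with $k$, so
\[
\partial_kw<0,\qquad \partial_kD>0,\qquad \partial_kA>0,\qquad \partial_kT<0 .
\]
Thus $(1-y^2)A-\xi_2-T$ increases strictly with $k$, from a negative value at $k=\mu_s$ to $2(1-y^2)-\xi_2$ at infinity. Equation~(\ref{eqk}) therefore has a unique smooth solution $k(y)$ for $0\le y<y_*$, where $y_*$ is the root of $2(1-y^2)=\xi_2$.

Equation~(\ref{eqw}) also gives
\begin{equation}
\Gamma=wD-T=\frac{wDS}{S+wQ}>0 .\label{Gamma}
\end{equation}
Hence $\Delta=-\Gamma<0$ at $y=0$, by Eq.~(\ref{power}). As $y\to y_*$, Eq.~(\ref{eqk}) forces $A\to2$. Then $w\to0$, $B\to1$, $\Delta\to1$ and $Z\to3$, so Eq.~(\ref{param}) meets the frictionless curve. In between, $\Delta$ has at least one zero.

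\textit{Dependence on $\epsilon$.} At fixed $k$, one has $\partial_\epsilon\langle\,\cdot\,\rangle={\rm Cov}(\,\cdot\,,\xi)$. So $D$, $T$ and $\xi_2$ increase with $\epsilon$. If the ratio of two positive functions decreases with $\xi$, the ratio of their averages decreases with $\epsilon$, by Chebyshev's covariance inequality. Therefore $t=Q/D$ increases with $\epsilon$, while $T/\xi_2$ decreases. By Eq.~(\ref{eqw}), $w$ decreases with $\epsilon$.

Let $V={\rm Var}\,\xi=\partial_\epsilon\xi_1$. Integration by parts gives $\xi_2=1+\epsilon\xi_1$, so $\partial_\epsilon\xi_2=\xi_1+\epsilon V$. A log-concave density on the positive half-line has a standard deviation no larger than its mean~\cite{Barlow}, so $V\le\xi_1^2$.

Now consider any zero of $\Delta=(1-2w)D-1$. Since $D<2$, one has there
\begin{equation}
w<\tfrac14,\qquad A=B=\tfrac12(D+1)<\tfrac32,\qquad \epsilon\xi_1<\tfrac12 ,\label{atzero}
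\end{equation}
where the last inequality follows from $\xi_2<A$. Differentiating Eq.~(\ref{eqw}) at fixed $k$ gives
\[
-\partial_\epsilon w=\frac{w(1-w)\,\partial_\epsilon t}{2(1-t)+wt},\qquad
D\,\partial_\epsilon t=(1-t)\,\partial_\epsilon D-\partial_\epsilon S\le(1-t)(\partial_\epsilon D+\xi_1D),
\]
where we used $-\partial_\epsilon S\le\xi_1S$. Since $0\le\hat Q+\hat S\le2$, the Cauchy--Schwarz inequality gives
\[
\partial_\epsilon D\le\xi_1\sqrt{D(2-D)}=\xi_1D\sqrt{1-4w}.
\]
Inserting these bounds in $\partial_\epsilon A=(1-w)\partial_\epsilon D-D\partial_\epsilon w$, and using $\sqrt{1-4w}\le1-2w-2w^2$, we find
\begin{equation}
\frac{\partial_\epsilon A}{\xi_1}\le\frac{1-w}{1-2w}\left[\Big(1+\frac w2\Big)\sqrt{1-4w}+\frac w2\right]
\le\frac{1-2w-2w^2+3w^3}{1-2w}<1 .\label{dA}
\end{equation}

\textit{Slopes.} Primes now denote derivatives with respect to $y$ along the branch, at the zero of $\Delta$. Since $\epsilon'\ge0$, Eqs.~(\ref{eqk}) and (\ref{dA}) give
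\[
\big[(1-y^2)\partial_kA-\partial_kT\big]k'
=2yA+\big[\partial_\epsilon\xi_2+\partial_\epsilon T-(1-y^2)\partial_\epsilon A\big]\epsilon'>0 .
\]
Thus $k'>0$. It follows that $D'>0$ and $w'<0$, and hence $A'>0$ and $\Delta'>0$. Every zero of $\Delta$ is crossed upward, so there is only one, $y_c$. Equation~(\ref{param}) then gives $I'>0$ and $a'<0$.

It remains to show that $\mu'>0$. Since $B'=D'-A'>-A'$ and $A=B$, one has $(\ln B)'>-(\ln A)'$. The ratio $T/\xi_2$ decreases along the branch at $y_c$, so Eqs.~(\ref{eqk}) and (\ref{atzero}) give
\[
y(\ln A)'\le\frac{2y^2}{1-y^2}+\epsilon\,\partial_\epsilon\ln\xi_2
<\frac3{\xi_2}-2+\frac{\epsilon(\xi_1+\epsilon V)}{\xi_2}.
\]
Using $\mu-\mu_0=3sBy/\xi_1$, we conclude that
\[
\frac{y\,\mu'}{\mu-\mu_0}>3-\frac3{\xi_2}-\frac{\epsilon(\xi_1+\epsilon V)}{\xi_2}-\frac{\epsilon V}{\xi_1}
=\frac{\epsilon\,\big[2\xi_1^2-V(1+2\epsilon\xi_1)\big]}{\xi_1\xi_2}\ge0 .
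\]
The last step uses $V\le\xi_1^2$ and $\epsilon\xi_1<1/2$. Inverting $I(y)$ near $y_c$ proves Eq.~(\ref{linear}).

\section{Critical stress and weak friction}

At $\epsilon=0$, the variable $\xi$ is half-normal, with $\xi_1^2=2/\pi$. The averages are elementary:
\[
\chi=(1+k^2)^{-1/2},\quad Q=2(1-\chi),\quad S=k(1-k\chi),\quad D=Q+S,\quad F=Q+k^2({\rm artanh}\,\chi-\chi).
\]
At arrest, $\Delta=0$. Equations~(\ref{eqw}) and (\ref{Gamma}), with $s^2=1/15$, then give
\begin{equation}
w=\frac{D-1}{2D},\qquad
\mu_s=kw\sqrt{\frac{D}{S+wQ}},\qquad
K=\frac{3\pi}{40}\,\frac{(D^2-1)S}{S+wQ}.\label{closed}
\end{equation}
The parameter runs over $k>k_0$, where $D(k_0)=1$. This condition reduces to $2k_0^3-2k_0^2+2k_0=3$, so $k_0\simeq1.204$ and $S(k_0)\simeq0.278$. Substituting the listed values of $k$ gives Table~\ref{tab}.

Finally, let $\mu_s\to0$ and $I\to0$ at fixed $\mu_0$. In a flowing state, $\Delta\ge0$ implies $D>1$. Since $\epsilon$ is bounded, $k$ stays away from zero. Thus $w\le\mu_s/k$ and $\Gamma\le2w$ tend to zero. Equations~(\ref{param}) and (\ref{power}) give $y\Delta\to0$ and $\Delta\ge y^2-\Gamma$, so $y\to0$. Equation~(\ref{power}) then gives $\Delta\to0$, whence $D\to1$ and $k\to k_0$. Therefore
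\[
\frac w{\mu_s}\to\frac{\sqrt{S(k_0)}}{k_0},\qquad
\frac K{\mu_s}\to\frac{3\pi\sqrt{S(k_0)}}{10\,k_0}\simeq0.41,\qquad
c\to\frac{\pi\lambda}{50},
\]
which is Eq.~(\ref{const}).

In this limit, the left side of Eq.~(\ref{AT}) is of order $\mu_s^2$ and its right side is at least of order $\mu_s$. The whole weak-friction crossover, including arrest, is thus established for the instantaneous Coulomb law. At arrest and $\epsilon=0$, the two sides become equal at $k\simeq1.31$, which corresponds to $\mu_s\simeq0.07$.

\end{document}
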